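\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Precompactness under mean convexity]{Precompactness of manifolds with bounded Ricci curvature and mean convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that manifolds with bounded Ricci curvature, whose boundaries have bounded intrinsic geometry and mean curvature at least $\delta>0$, are precompact in the pointed Gromov-Hausdorff topology and do not collapse at bounded distance from the boundary. Nothing is assumed about the volume, the sectional curvature or the injectivity radius of the interior, the size of a collar, or the second fundamental form. In particular, the mean convex Ricci-flat fillings of a closed manifold of positive scalar curvature form a precompact non-collapsed family with finitely many fundamental groups, and the same holds for any fixed negative Einstein constant. We also show that a lower Ricci bound and a bound on the second fundamental form do not imply precompactness, contrary to a statement in the literature.
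\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Gromov's precompactness theorem \cite{Gromov} rests on relative volume comparison. On a manifold with boundary this comparison survives if the boundary is convex. Otherwise shortest paths bend along the boundary and branch, and it is lost.

The known substitutes are of three kinds. Kodani \cite{Kodani}, Anderson-Katsuda-Kurylev-Lassas-Taylor \cite{AKKLT} and Knox \cite{Knox} assume enough to control a collar of the boundary. Wong \cite{Wong} and Yamaguchi-Zhang \cite{YZ1,YZ2} attach a collar, which requires a lower bound on the second fundamental form. Perales-Sormani \cite{PS}, Perales \cite{Perales} and Xu \cite{Xu} allow rough boundaries, but assume that the manifold extends a definite distance past its boundary or that its inner regions have bounded intrinsic diameter.

None of these applies when one knows only the induced metric of the boundary and a lower bound on its mean curvature. This is the situation in the Dirichlet problem for Einstein metrics (cf.\ \cite{AndersonBVP}), and it is the subject of this paper.

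\subsection{Precompactness of manifolds with mean convex boundary}
We first fix notation. Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge3$ with smooth nonempty boundary $\Sigma$. The length metrics of $M$ and $\Sigma$ are $d_M$ and $d_\Sigma$, with $d_\Sigma=\infty$ between different components. Their balls are $B_r(p)$ and $B^\Sigma_r(x)$, and $|\cdot|$ denotes the volume of a subset of $M$ or of $\Sigma$. The \emph{depth} of $p$ is $\rho(p)=d_M(p,\Sigma)$, and a \emph{foot} of $p$ is a nearest point of $\Sigma$. With $\nu$ the outer unit normal, $\II(v,w)=\langle\nabla_v\nu,w\rangle$ and $H=\operatorname{tr}\II$, so that a Euclidean ball has $H>0$.

\begin{theorem}\label{thm-main}
Given $n\ge3$, $K\ge1$ and $\delta>0$, let $\mathcal M(n,K,\delta)$ be the family of compact $n$-manifolds $M$ such that
\begin{gather}
|\Ric_M|\le n-1,\label{h1}\\
|\sec_\Sigma|\le K^2,\qquad \operatorname{inj}_\Sigma\ge 1/K,\label{h2}\\
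H\ge\delta.\label{h3}
\end{gather}
Then the following hold.
\begin{enumerate}
\item The members of $\mathcal M(n,K,\delta)$ and all their covering spaces, with arbitrary base points, form a precompact family in the pointed Gromov-Hausdorff topology.
\item There is $\theta=\theta(n,K,\delta)>0$ such that $d_M\ge\theta\min\{d_\Sigma,1\}$ on $\Sigma\times\Sigma$.
\item If $\rho(p)\le D$ and $r\le1$, then $C^{-1}r^n\le|B_r(p)|\le Cr^n$, where $C=C(n,K,\delta,D)$.
\item The members with $\diam M\le D$ have only finitely many isomorphism classes of fundamental groups.
\end{enumerate}
\end{theorem}

\begin{remark}
The results closest to Theorem \ref{thm-main} are \cite{AKKLT} and \cite{Knox}. In \cite{AKKLT} the Ricci curvatures of $M$ and $\Sigma$ are bounded, $H$ is bounded in the Lipschitz norm, and the injectivity radii of $M$, of $\Sigma$ and of the normal exponential map are bounded below. In \cite{Knox} the sectional curvatures of $M$ and $\Sigma$ are bounded, and $H$ lies between two positive constants. Both papers obtain convergence of the metric tensors. That is not possible here, because limits can have corners and interior singularities (Example \ref{ex-corner}).
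\end{remark}

\begin{remark}\label{rem-pinch}
The upper bound in \eqref{h1} is used only through the Gauss equation
\begin{equation}\label{gauss}
|\II|^2=H^2+\Scal_M-2\Ric_M(\nu,\nu)-\Scal_\Sigma ,
\end{equation}
which gives $|\II|\le AH$ with $A=A(n,K,\delta)$. Thus Theorem \ref{thm-main} remains true, with constants depending also on $A$, if \eqref{h1} is replaced by $\Ric_M\ge-(n-1)$ and $|\II|\le AH$. Since $H$ has no upper bound, this condition gives no lower bound for $\II$.

Neither \eqref{h2} nor \eqref{h3} can be omitted in (1); see Example \ref{ex-needed}. The products $T^{n-1}\times[0,\epsilon]$ show that (2) and (3) fail for $\delta=0$.
\end{remark}

\subsection{Precompactness of Einstein fillings}
For Einstein metrics, positivity of the scalar curvature of the boundary supplies both \eqref{h3} and a diameter bound. The only remaining extrinsic hypothesis is a sign.

\begin{theorem}\label{thm-einstein}
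Let $\Lambda\in\R$, and let $(\Sigma,h)$ be a closed connected $(n-1)$-manifold with
\[
\Scal_h>\max\{0,(n-1)(n-2)\Lambda\}.
\]
Let $\mathcal E$ be the family of complete $n$-manifolds with $\Ric=(n-1)\Lambda$, boundary $(\Sigma,h)$ and $H\ge0$.
\begin{enumerate}
\item The members of $\mathcal E$ are compact. They have a uniform upper bound on diameter, a uniform positive lower bound on volume, and finitely many isomorphism classes of fundamental groups.
\item Every sequence in $\mathcal E$ subconverges in the Gromov-Hausdorff topology to a compact space $X=X^\circ\sqcup\partial X$, where $\partial X$ is bi-Lipschitz to $(\Sigma,h)$ and $X^\circ$ is open and dense.
\item Outside a relatively closed set of Hausdorff codimension at least $4$, $X^\circ$ is a smooth Einstein $n$-manifold and the convergence is smooth. If $n=4$, then $X^\circ$ is an Einstein orbifold with isolated singular points.
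\end{enumerate}
\end{theorem}

The proof also allows $h$ to vary in a $C^\infty$-compact set of such metrics. For $\Lambda=0$, neither $\Scal_h>0$ nor $H\ge0$ can be omitted, and the first cannot be relaxed to $\Scal_h\ge0$ (Example \ref{ex-flat}). For conformally compact Einstein manifolds, whose boundary is at infinity, non-collapsing is known to follow from a positive Yamabe constant \cite{LQS}. We do not know of an earlier result of this kind for a boundary at finite distance.

\subsection{A precompactness principle which allows collapse}
Both theorems follow from the next principle. It needs only lower bounds on the Ricci curvatures of $M$ and $\Sigma$.

\begin{theorem}\label{thm-principle}
Given $A\ge1$, $\lambda\ge0$ and $0<\theta\le1$, consider all $n$-manifolds $M$ such that
\begin{gather}
\Ric_M\ge-(n-1),\qquad \Ric_\Sigma\ge-\lambda,\label{p1}\\
|\II|\le A(H+\lambda),\label{p2}\\
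d_M\ge\theta\min\{d_\Sigma,1\}\quad\text{on }\Sigma\times\Sigma.\label{p3}
\end{gather}
They form a precompact family in the pointed Gromov-Hausdorff topology. Moreover, there is $c=c(n,A,\lambda,\theta)>0$ such that every point $q$ of depth $r\in(0,1]$, with foot $x$, satisfies
\begin{equation}\label{reverse}
|B_{r/4}(q)|\ge c\,r\,|B^\Sigma_r(x)|.
\end{equation}
\end{theorem}

Inequality \eqref{reverse} reverses the Heintze-Karcher inequality \cite{HK}. It says that the interior is no more collapsed than the boundary below it.

Our method is to use only geodesics which meet $\Sigma$ almost orthogonally. For these, the second variation formula involves $H$ and a small multiple of $\II$, which \eqref{p2} controls. We derive \eqref{p3} from a two-point minimum principle, which combines Frankel's argument \cite{Frankel} with a chord-arc ratio as in Huisken \cite{Huisken}. We prove \eqref{reverse} by the Alexandrov-Bakelman-Pucci method of Cabr\'e \cite{Cabre} and Wang-Zhang \cite{WZ}, applied on $\Sigma$ to the distance from $q$. As in Savin \cite{Savin}, the differential inequality is needed only where the gradient is small.

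\begin{remark}
Our results stop short in two respects. We obtain no smooth convergence up to the boundary in Theorem \ref{thm-einstein}. We also do not know whether Theorem \ref{thm-principle} remains true with \eqref{p2} and \eqref{p3} replaced by $H\ge-\lambda$ alone. Bounds on $\Ric_M$ from below and on $|\II|$ are not enough by themselves; see Example \ref{ex-slab}.
\end{remark}

Sec.~\ref{sec:exam} contains examples. In Sec.~\ref{sec:chord} we compare $d_M$ with $d_\Sigma$. Theorem \ref{thm-principle} is proved in Sec.~\ref{sec:abp}, and Theorems \ref{thm-main} and \ref{thm-einstein} in Sec.~\ref{sec:main}.

\section{Examples}\label{sec:exam}

Recall that a family of compact metric spaces of bounded diameter is precompact if and only if, for each $\epsilon>0$, the cardinalities of their $\epsilon$-separated subsets are uniformly bounded. Pointed precompactness is the same condition for balls of each fixed radius \cite{Gromov}.

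\begin{example}[Thin slabs]\label{ex-slab}
Let $(B,g_B)$ be any closed $(n-1)$-manifold. For large $k$, let
\[
M_k=[-k^{-3},k^{-3}]\times B,\qquad g_k=dt^2+\cos^2(kt)\,g_B .
\]
Then $\Ric(\partial_t,\partial_t)=(n-1)k^2$, and the mixed terms vanish. The eigenvalues in the directions of $B$ are
\[
\frac{\mu}{\cos^2(kt)}+k^2-(n-2)k^2\tan^2(kt),
\]
where $\mu$ runs over the eigenvalues of $\Ric_B$. On the boundary, $\II=-k\tan(k^{-2})\,g_k$. Hence $\Ric_{M_k}>0$ for large $k$, $|\II|\to0$, and $M_k\to B$ in the Gromov-Hausdorff topology.

Now let $B$ be a sphere with $N$ thin fingers of length $1$, and let $N\to\infty$. We obtain manifolds with $\Ric>0$, $|\II|\to0$ and bounded diameter which have no convergent subsequence.

This contradicts the Ricci version of Wong's precompactness theorem \cite{Wong}, as quoted in \cite{Survey} and \cite[\S1.4]{Xu}, where no intrinsic curvature bound on the boundary is assumed. The versions which assume a lower bound on $\sec_M$, or on both $\Ric_M$ and $\Ric_\Sigma$, are not affected.
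\end{example}

\begin{example}\label{ex-needed}
Remove two antipodal discs of radius $1/N$ from the unit $2$-sphere, take the $N$-fold cyclic cover, and multiply by a fixed flat torus (cf.\ \cite[Example 2.2]{Xu}). These manifolds satisfy \eqref{h1} and \eqref{h2} uniformly and have bounded diameter. For large $N$ each contains $N$ points at mutual distance at least $1$. So \eqref{h3} cannot be omitted.

Next, attach $N$ thin straight fingers of length $1$ to the unit ball of $\R^n$. This can be done keeping $H\ge1$, by the construction of \cite{LM}. So \eqref{h2} cannot be omitted.
\end{example}

\begin{example}\label{ex-corner}
Let $\Omega_i\subset\R^2$ be smooth convex domains, with boundary curvature at least $\frac12$, which converge to the intersection of two distinct overlapping unit discs. The products $\Omega_i\times T^{n-2}$ lie in one class $\mathcal M(n,K,\delta)$. Their mean curvatures are unbounded and their limit has corners.

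Interior singularities occur too. Suitable invariant domains in rescaled Eguchi-Hanson spaces converge to the unit ball of $\R^4/\{\pm1\}$, and their boundary metrics converge smoothly.
\end{example}

\begin{example}\label{ex-flat}
Let $\Sigma=\R^{n-1}/\mathbb Z^{n-1}$, and let $v\in\mathbb Z^{n-1}$ be primitive. Write $\R^{n-1}/\mathbb Zv=S^1\times\R^{n-2}$, fill the circle with a Euclidean disc, and divide by $\mathbb Z^{n-1}/\mathbb Zv$. The result is a flat manifold with convex boundary $\Sigma$ and inradius $|v|/2\pi$, which is unbounded as $v$ varies.

Likewise, the complements of a unit ball in larger and larger flat tori all have the same round boundary, with $H<0$, and unbounded diameter.
\end{example}

\section{Chords which are almost orthogonal to the boundary}\label{sec:chord}

We begin with two elementary facts. A shortest path in $M$ which avoids $\Sigma$ except at its endpoints is a smooth geodesic up to those endpoints. We write $u^\top$ for the component of a vector $u$ tangent to $\Sigma$.

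\begin{lemma}\label{lem-first}
Let $c:[0,\ell]\to M$ be a unit speed geodesic which is a shortest path from $p$ to $z\in\Sigma$. For $v\in T_z\Sigma$ and $t\searrow0$,
\[
d_M(p,\exp^\Sigma_z tv)\le\ell+t\langle c'(\ell),v\rangle+o(t).
\]
\end{lemma}

\begin{proof}
The rescalings of $M$ at $z$ converge to a Euclidean half-space. Hence, for fixed $L>0$, the left side is at most
\[
\ell-Lt+d_M\big(c(\ell-Lt),\exp^\Sigma_ztv\big)=\ell+t\big(|Lc'(\ell)+v|-L\big)+o(t).
\]
Let $L\to\infty$.
\end{proof}

Let $u=\cos\vartheta\,\nu+\sin\vartheta\,e$, where $e$ is a unit vector tangent to $\Sigma$ and $0\le\vartheta<\pi/2$. For $E\perp u$, let $\bar E$ be the unique vector of the form $E+su$ which is tangent to $\Sigma$.

\begin{lemma}\label{lem-trace}
The map $E\mapsto\bar E$ has determinant $1/\cos\vartheta$. If $E_1,\dots,E_{n-1}$ is an orthonormal basis of $u^\perp$ and $b$ is a symmetric bilinear form on $T\Sigma$, then
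\[
\sum_ib(\bar E_i,\bar E_i)=\operatorname{tr}b+\tan^2\vartheta\;b(e,e).
\]
\end{lemma}

\begin{proof}
The sum does not depend on the basis. Take $E_1=\cos\vartheta\,e-\sin\vartheta\,\nu$. Then $\bar E_1=e/\cos\vartheta$, and $\bar E_i=E_i$ for $i>1$.
\end{proof}

The main result of this section says that a strictly mean convex boundary admits no short cuts through the interior.

\begin{theorem}\label{thm-chord}
Let $M$ be compact with $\Ric_M\ge-(n-1)$. Suppose that \eqref{h2} and \eqref{h3} hold, and that $|\II|\le AH$ with $A\ge1$. Then \eqref{p3} holds on $M$ and on every covering space of $M$, with $\theta=\theta(n,K,\delta,A)>0$.
\end{theorem}

\begin{proof}
A shortest path lifts to the universal cover, and covering maps do not increase $d_\Sigma$. It therefore suffices to treat the universal cover, which we again call $M$. It satisfies the same bounds, and its deck group acts cocompactly.

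Fix a smooth concave nondecreasing function $\omega$ with $\omega(t)=t$ for $t\le\frac14$ and $\omega$ constant on $[\frac12,\infty]$. Put
\[
\Phi(x,y)=K^{-1}\omega\big(Kd_\Sigma(x,y)\big).
\]
Since $\omega$ is subadditive, $\Phi$ is a metric on $\Sigma$. It satisfies $\frac14\min\{d_\Sigma,1/K\}\le\Phi\le1$. By \eqref{h2} it is smooth off the diagonal, and its gradient in each variable has norm at most $1$. Index comparison with the sphere of curvature $K^2$ gives $\nabla^2d_\Sigma\ge-K\tan(Kd_\Sigma/2)$ on $\Sigma\times\Sigma$ wherever $0<d_\Sigma<1/K$. Hence, off the diagonal,
\begin{equation}\label{hessphi}
\nabla^2\Phi\ge-C_0K
\end{equation}
with an absolute constant $C_0$.

We must bound
\[
m=\inf_{x\ne y\in\Sigma}\frac{d_M(x,y)}{\Phi(x,y)}
\]
from below. We may assume that $m<1/(2\sqrt A)$.

First we choose a good minimizing pair. By cocompactness there is $\eta>0$, depending on $M$, such that $d_M\ge\frac34d_\Sigma\ge\frac34\Phi$ whenever $d_M\le\eta$. Along a minimizing sequence we thus have $\eta\le d_M\le1$. So the infimum is attained, $m>0$, and the minimizing pairs form a compact set modulo deck transformations. Among them choose $(x,y)$ with the least value of $\ell=d_M(x,y)$. Note that $\ell\le m$.

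Let $c:[0,\ell]\to M$ be a shortest path from $x$ to $y$. If it met $\Sigma$ at an intermediate point $z$, then
\[
m\Phi(x,y)=d_M(x,z)+d_M(z,y)\ge m\Phi(x,z)+m\Phi(z,y)\ge m\Phi(x,y).
\]
Then $(x,z)$ would be a minimizing pair with smaller $d_M$. Hence $c$ is a geodesic which meets $\Sigma$ only at its ends.

The function $d_M-m\Phi$ is nonnegative on $\Sigma\times\Sigma$ and vanishes at $(x,y)$. Lemma \ref{lem-first} therefore gives $c'(\ell)^\top=m\nabla_y\Phi$ and $-c'(0)^\top=m\nabla_x\Phi$. So the angles $\vartheta_x$ and $\vartheta_y$, which $-c'(0)$ and $c'(\ell)$ make with $\nu$, have sine at most $m$. At each end $\cos\vartheta\ge\sqrt3/2$ and $A\tan^2\vartheta\le\frac13$, whence
\begin{equation}\label{gain}
\cos\vartheta\,\big(H-\tan^2\vartheta\,|\II|\big)\ge\delta/2 .
\end{equation}

Let $E_1,\dots,E_{n-1}$ be parallel orthonormal fields normal to $c$. Add a variable multiple of $c'$ to $E_i$ to get a field with end values $v_i=\overline{E_i(0)}$ and $w_i=\overline{E_i(\ell)}$. Take a variation of $c$ with this variation field whose endpoints move along geodesics of $\Sigma$. Since $c$ is transverse to $\Sigma$ at its ends and interior elsewhere, the varied curves stay in $M$ for small values of the parameter. Their length $L_i$ satisfies
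\[
L_i''(0)=-\int_0^\ell\sec(E_i,c')\,ds-\cos\vartheta_x\,\II(v_i,v_i)-\cos\vartheta_y\,\II(w_i,w_i).
\]
By Lemma \ref{lem-trace} and \eqref{gain}, $\sum_iL_i''(0)\le(n-1)m-\delta$.

On the other hand, $L_i$ is at least $m\Phi$ evaluated at the endpoints, with equality for $c$. By \eqref{hessphi},
\[
L_i''(0)\ge-mC_0K\big(|v_i|^2+|w_i|^2\big)\ge-3mC_0K .
\]
Thus $\delta\le(n-1)(1+3C_0K)\,m$, which is the required bound.
\end{proof}

\section{Volume comparison between the boundary and the interior}\label{sec:abp}

In this section $M$ satisfies \eqref{p1}--\eqref{p3}, and the positive constants $c,C$ depend only on $n,A,\lambda,\theta$. By \eqref{p2}, $H\ge-\lambda$. The Heintze-Karcher inequality \cite{HK} then gives, for Borel sets $E\subset\Sigma$ and $t\le1$,
\begin{equation}\label{hk}
\big|\{p:\rho(p)\le t,\ p\text{ has a foot in }E\}\big|\le Ct\,|E| .
\end{equation}
Bishop-Gromov comparison holds on $\Sigma$. It also holds for the balls $B_s(p)$ in $M$ with $s\le\rho(p)$.

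\begin{proposition}\label{prop-abp}
Inequality \eqref{reverse} holds.
\end{proposition}

\begin{proof}
Let $f=d_M(q,\cdot)$, so that $f\ge r=f(x)$ on $\Sigma$. Put $\epsilon=\frac12\min\{\theta,A^{-1/2}\}$. For $y\in\Sigma$ with $d_\Sigma(x,y)\le\epsilon r$, let $z\in\Sigma$ be any minimum point of
\[
F_y=f+\frac1{2r}\,d_\Sigma(\cdot,y)^2 .
\]
The inequality $F_y(z)\le F_y(x)$ gives
\begin{equation}\label{contact}
d_\Sigma(z,y)\le\epsilon r,\qquad r\le f(z)\le r+\epsilon^2r/2 .
\end{equation}
Let $c:[0,T]\to M$ be any unit speed shortest path from $q$ to $z$. Let $\sigma:[0,1]\to\Sigma$ be a minimizing geodesic of $\Sigma$ from $z$ to $y$.

\smallskip
\emph{Step 1: $c$ meets $\Sigma$ only at $z$, and almost orthogonally.}
Suppose that $c$ meets $\Sigma$ at $z'\ne z$. Then
\[
a:=d_M(z',z)=f(z)-f(z')\le\epsilon^2r/2<\theta .
\]
By \eqref{p3}, $d_\Sigma(z,z')\le a/\theta\le\epsilon r$. Hence
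\[
F_y(z')-F_y(z)\le-a+\frac1{2r}\cdot\frac a\theta\cdot3\epsilon r\le-\frac a4,
\]
a contradiction. So $c$ is a geodesic.

Lemma \ref{lem-first} and the minimality of $z$ give $c'(T)^\top=\sigma'(0)/r$. Write $c'(T)=\cos\vartheta\,\nu+\sin\vartheta\,e$. Then $\sin\vartheta\le\epsilon$ by \eqref{contact}, so $\cos\vartheta\ge\frac12$ and $A\tan^2\vartheta\le1$. Moreover
\begin{equation}\label{shoot}
y=\exp^\Sigma_z\big(r\,c'(T)^\top\big).
\end{equation}

\smallskip
\emph{Step 2: $z$ is not conjugate to $q$ along $c$.}
Consider pairs consisting of a curve in $M$ from $q$ to a point of $\Sigma$, and a curve $\tau:[0,1]\to\Sigma$ from that point to $y$. The length of the first curve plus $\frac1{2r}\int_0^1|\tau'|^2$ is minimal at $(c,\sigma)$. By transversality, all small variations with the junction point on $\Sigma$ are admissible. So the second variation $Q$ is positive semidefinite.

Let $Y$ be a Jacobi field along $c$ which vanishes at both ends. Then $Q$ vanishes on $(Y,0)$, so $(Y,0)$ lies in the kernel of $Q$. Pairing it with variations which move the junction point shows that $Y'(T)\perp T_z\Sigma$. Also $Y'(T)\perp c'(T)$. Hence $Y'(T)=0$ and $Y=0$.

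It follows that the lengths of the geodesics from $q$ near $c$ define a smooth function $\hat f$ near $z$, with $\hat f\ge f$ and $\hat f(z)=f(z)$. In particular, $\hat f+\frac1{2r}d_\Sigma(\cdot,y)^2$ has a local minimum on $\Sigma$ at $z$. Let $b$ be the Hessian at $z$ of $\hat f|_\Sigma$. For all vector fields $Z$ along $\sigma$, tangent to $\Sigma$ and with $Z(1)=0$, we obtain
\begin{equation}\label{index}
r\,b(Z(0),Z(0))+\int_0^1\big(|Z'|^2-R^\Sigma(Z,\sigma',\sigma',Z)\big)\,dt\ge0 .
\end{equation}

\smallskip
\emph{Step 3: $\operatorname{tr}b\le C/r$.}
At $z$ we have $b=\nabla^2\hat f|_{T\Sigma}-\cos\vartheta\,\II$ and $\nabla^2\hat f(c',\cdot)=0$. By Lemma \ref{lem-trace},
\[
\operatorname{tr}b+\tan^2\vartheta\;b(e,e)=\Delta\hat f-\cos\vartheta\,\big(H+\tan^2\vartheta\;\II(e,e)\big).
\]
Laplacian comparison along $c$ gives $\Delta\hat f\le(n-1)\coth r$. By \eqref{p2} and Step 1, $H+\tan^2\vartheta\;\II(e,e)\ge-\lambda$.

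If $\vartheta\ne0$, then $e=\sigma'(0)/|\sigma'(0)|$. Taking $Z=(1-t)\sigma'$ in \eqref{index} gives $b(e,e)\ge-1/r$. Therefore, in all cases,
\[
\operatorname{tr}b\le(n-1)\coth r+\lambda+1/r\le C/r .
\]

\smallskip
\emph{Step 4: the Jacobian along $\Sigma$.}
For $z'\in\Sigma$ near $z$, let $\Theta(z')=\exp^\Sigma_{z'}(r\nabla^\Sigma\hat f)$. Its differential at $z$ is $J(1)$, where $J$ is the Jacobi tensor along $\sigma$ with $J(0)=I$ and $J'(0)=rb$.

The tensor $J(t)$ is invertible for $t<1$. Indeed, suppose that $J(t_0)v=0$ with $v\ne0$ and $t_0<1$. The field equal to $Jv$ on $[0,t_0]$ and to $0$ afterwards would give equality in \eqref{index}. It would then be a smooth Jacobi field, which is impossible.

Put $j=(\det J)^{1/(n-1)}$. The traced Riccati equation, \eqref{p1} and $|\sigma'|\le1$ give $j''\le\lambda j$ on $[0,1)$. Also $j(0)=1$, and $j'(0)=r\operatorname{tr}b/(n-1)\le C$ by Step 3. Hence $|\det d\Theta_z|\le C$.

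\smallskip
\emph{Step 5: integration.}
Let $\mathcal U$ be the open set of unit vectors $u\in T_qM$ whose geodesic $c_u$ first meets $\Sigma$ transversally, at time $T(u)$ and point $z(u)$. Define a smooth map $\Psi:\mathcal U\to\Sigma$ by
\[
\Psi(u)=\exp^\Sigma_{z(u)}\big(r\,c_u'(T(u))^\top\big).
\]
Let $\mathcal A$ be the set of initial vectors of all the paths $c$ above, for all $y$ with $d_\Sigma(x,y)\le\epsilon r$. It is compact. By Step 1 and \eqref{shoot}, $\mathcal A\subset\mathcal U$ and $\Psi(\mathcal A)\supset B^\Sigma_{\epsilon r}(x)$.

Write the volume element in polar coordinates at $q$ as $\mathcal J(u,s)\,ds\,du$. Near a point $u\in\mathcal A$ we have $\Psi=\Theta\circ z$. By Lemma \ref{lem-trace}, the map $u\mapsto z(u)$ has Jacobian $\mathcal J(u,T)/\cos\vartheta$. Since $T\le2r$, Bishop's comparison and Step 4 give
\[
|\det d\Psi_u|\le C\,\mathcal J(u,s)\qquad\text{for }u\in\mathcal A,\quad r/8\le s\le r/4 .
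\]
The geodesics $c_u$ with $u\in\mathcal A$ minimize up to time $r$, so they are disjoint for these values of $s$. By the area formula,
\[
\frac r8\,|B^\Sigma_{\epsilon r}(x)|\le C\int_{r/8}^{r/4}\!\int_{\mathcal A}\mathcal J(u,s)\,du\,ds\le C\,|B_{r/4}(q)| .
\]
Bishop-Gromov comparison on $\Sigma$ now yields \eqref{reverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-principle}]
Let $r\le r_0:=\theta/100$. We claim that the cardinality of an $r/2$-separated set $S\subset B_r(p)$ is at most $N=N(n,A,\lambda,\theta)$.

If $\rho(p)\ge4r$, this follows from Bishop-Gromov comparison for the interior balls $B_{3r}(q)$, $q\in S$.

Suppose that $\rho(p)<4r$, and let $x$ be a foot of $p$. The points of $B_{2r}(p)$ have depth less than $6r$, and their feet lie within $d_M$-distance $12r<\theta$ of $x$. By \eqref{p3}, these feet lie in $B^\Sigma_{12r/\theta}(x)$. Hence \eqref{hk} gives
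\begin{equation}\label{upper}
|B_{2r}(p)|\le Cr\,|B_r^\Sigma(x)| .
\end{equation}
The points of $S$ of depth less than $r/8$ have $r/4$-separated feet. Their number is bounded by Bishop-Gromov comparison on $\Sigma$. Every other point $q\in S$ has $r/8\le\rho(q)\le5r$. Proposition \ref{prop-abp} and Bishop-Gromov comparison, in the interior and on $\Sigma$, give
\[
|B_{r/32}(q)|\ge c\,|B_{\rho(q)/4}(q)|\ge c\,r\,|B^\Sigma_r(x)| .
\]
These balls are disjoint and lie in $B_{2r}(p)$, so their number is bounded by \eqref{upper}. This proves the claim.

Thus every ball of radius $r\le r_0$ is covered by $N$ balls of radius $r/2$. We pass to large balls by the Hopf-Rinow type argument of \cite[\S3]{Xu}. If $k$ balls of radius $r_0/2$ cover $B_R(p)$, then the concentric balls of radius $r_0$ cover $B_{R+r_0/2}(p)$, because $M$ is a length space. So $kN$ balls of radius $r_0/2$ cover $B_{R+r_0/2}(p)$. By induction, the balls of each fixed radius are uniformly totally bounded.
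\end{proof}

\section{Non-collapsing and Einstein fillings}\label{sec:main}

It remains to estimate the volume of balls centered on the boundary. We use a Besicovitch type argument, as in \cite{Filling}.

\begin{lemma}\label{lem-fill}
Let $M$ be compact and satisfy \eqref{h2} and \eqref{p3}. There is $L=L(n,\theta)$ such that, for $x\in\Sigma$ and $s\le1/(2K)$, the ball $B_{2s}(x)$ has volume at least $(s/L)^n$ and contains a point of depth at least $s/L$.
\end{lemma}

\begin{proof}
Let $S\subset\R\times T_x\Sigma=\R^n$ be the sphere of radius $s$ about the origin. For unit vectors $v\in T_x\Sigma$ and $0\le t\le s$, put
\[
G(\exp^\Sigma_xtv)=s\big(\cos(\pi t/s),\,\sin(\pi t/s)\,v\big).
\]
Put $G=(-s,0)$ on the rest of $\Sigma$ and on $M\setminus B_{2s}(x)$.

By \eqref{h2}, $|G(a)-G(a')|\le C(n)\min\{d_\Sigma(a,a'),s\}$ on $\Sigma$. By \eqref{p3}, and since $B^\Sigma_s(x)\subset B_s(x)$, the map $G$ is $C(n)/\theta$-Lipschitz for $d_M$ on its whole domain. Extending each coordinate, we get a $C(n,\theta)$-Lipschitz map $G:M\to\R^n$.

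The restriction $G:\Sigma\to S$ has degree $1$ modulo $2$. Therefore $G(M)$ contains the open ball bounded by $S$; otherwise radial projection would extend this restriction to a map $M\to S$. Since $G$ is constant outside $B_{2s}(x)$, the volume bound follows. A preimage of the origin has the required depth, because $|G|=s$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{gauss} and \eqref{h1}--\eqref{h3}, $|\II|^2\le H^2+C(n,K)\le A^2H^2$. Theorem \ref{thm-chord} gives (2) for $M$ and for all its covers. So Theorem \ref{thm-principle} applies to all of them, and (1) follows.

For (3), recall that $|B^\Sigma_r(x)|$ is comparable to $r^{n-1}$ for $r\le1$, by \eqref{h2}. By (1) it suffices to treat $r\le r_1:=\min\{r_0,1/K\}$. The upper bound is Bishop's inequality when $\rho(p)\ge4r$, and follows from \eqref{upper} otherwise. It holds on the covers as well. For the lower bound there are three cases.
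\begin{itemize}
\item If $\rho(p)\le r/2$, then $B_r(p)\supset B_{r/2}(x)$ for a foot $x$ of $p$, and Lemma \ref{lem-fill} applies.
\item If $r/2<\rho(p)\le1$, then $|B_{\rho(p)/4}(p)|\ge c\rho(p)^n$ by \eqref{reverse}. Bishop-Gromov comparison gives $|B_{r/8}(p)|\ge cr^n$.
\item If $1<\rho(p)\le D$, choose points $p_0,\dots,p_k=p$ on a shortest path from $\Sigma$ to $p$, with $\rho(p_0)=1$, spacing at most $\frac14$, and $k\le4D$. Then
\[
|B_{1/4}(p_{i+1})|\ge c\,|B_{1/2}(p_{i+1})|\ge c\,|B_{1/4}(p_i)| .
\]
So $|B_{1/4}(p)|$ is bounded below, and we conclude as in the previous case.
\end{itemize}

For (4) we follow Anderson \cite{AndersonShort}. Let $\tilde p$ be a point of the universal cover. The group $\pi_1(M)$ has a presentation whose generators are the elements moving $\tilde p$ by at most $3D$, and whose relations have the form $\gamma_1\gamma_2=\gamma_3$ \cite[Ch.~5]{Gromov}. Counting translates of a Dirichlet domain shows that there are at most $|B_{4D}(\tilde p)|/|M|$ generators. The numerator is bounded above by (1) and the upper volume bound on the cover. The denominator is bounded below by (3). Hence only finitely many presentations occur.
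\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-einstein}]
After scaling, $|\Lambda|\le1$. Put $\kappa=\max\{0,-\Lambda\}^{1/2}$. From \eqref{gauss} and $|\II|^2\ge H^2/(n-1)$ we get
\[
\frac{n-2}{n-1}\,H^2\ge\Scal_h-(n-1)(n-2)\Lambda .
\]
Since $H\ge0$, the hypothesis on $\Scal_h$ gives $H\ge(n-1)\kappa+\delta$ with $\delta=\delta(h,\Lambda)>0$.

Along a shortest path from $\Sigma$, let $y(t)+(n-1)\kappa$ be the mean curvature of the parallel hypersurface at depth $t$. Then $y(0)\ge\delta$, and the Riccati inequality gives $y'\ge y^2/(n-1)$. Hence $\rho\le(n-1)/\delta$. So every $M\in\mathcal E$ is compact, with
\[
\diam M\le\diam(\Sigma,h)+2(n-1)/\delta .
\]
Thus $\mathcal E\subset\mathcal M(n,K,\delta)$ for some $K=K(h)$. Theorem \ref{thm-main} gives (1) and the precompactness in (2).

Let $M_i\to X$. After passing to a subsequence, the depth functions converge to a $1$-Lipschitz function $\rho_\infty$ on $X$. Put $\partial X=\{\rho_\infty=0\}$ and $X^\circ=\{\rho_\infty>0\}$. Then $\partial X$ is the limit of $(\Sigma,d_{M_i})$. These metrics are uniformly bi-Lipschitz to $d_\Sigma$, by Theorem \ref{thm-main}(2) and the compactness and connectedness of $\Sigma$. By Lemma \ref{lem-fill}, $X^\circ$ is dense. This proves (2).

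By Theorem \ref{thm-main}(3), each point of $X^\circ$ has a neighborhood which is a non-collapsed limit of relatively compact balls in the interiors of the Einstein manifolds $M_i$. By Cheeger-Naber \cite{CN}, the singular set of such a limit is closed and has Hausdorff codimension at least $4$, and in dimension $4$ the limit is an orbifold with isolated singular points. By Anderson \cite{AndersonRicci}, the convergence is smooth on the regular set. These results are local, and they give (3).
\end{proof}

\end{document}
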